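\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Main Theorem}

\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Id}{Id}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\clC}{\widehat{\C}}
\newcommand{\bd}{\partial}
\newcommand{\CC}{\mathcal C}
\newcommand{\fat}{\mathcal F}
\newcommand{\jul}{\mathcal J}

\begin{document}

\title[Herman rings, omitted values and poles]{Herman rings of meromorphic maps:\\ Omitted values and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
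We prove the conjecture that a transcendental meromorphic map with an omitted value has no Herman rings. We then determine how many cycles of Herman rings a map can have if it takes some value at most $n$ times, counted with multiplicity. A map whose only pole is simple has at most one cycle, whereas two poles, or a single zero, are compatible with infinitely many. The same tools show that Halley's method and the higher K\"onig methods, unlike Newton's method, can have Herman rings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Herman rings are among the hardest Fatou components to detect, since no periodic point reveals their presence. The oldest obstruction to their existence is the Maximum Principle, which rules them out for entire maps, that is, for meromorphic maps omitting the value $\infty$. It is natural to ask whether a finite omitted value has the same effect. A change of coordinates does not answer the question, because moving the omitted value to infinity displaces the essential singularity.

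Let $f:\C\to\clC$ be a meromorphic map, either transcendental or rational of degree at least two. Its \emph{Fatou set} $\fat(f)$ is the largest open set on which all the iterates $f^n$ are defined and form a normal family, and its \emph{Julia set} is $\jul(f)=\clC\setminus\fat(f)$. A component of $\fat(f)$ of period $p$ is a \emph{rotation domain} if $f^p$ is conformally conjugate there to an irrational rotation of a disc or of an annulus. It is then called a \emph{Siegel disc} or a \emph{Herman ring}, respectively. A value $a$ is \emph{omitted} if $a\notin f(\C)$. The basic theory can be found in \cite{bergweiler}.

The study of Herman rings in the presence of an omitted value was begun by T.~Nayak and J.-H.~Zheng \cite{NZ}, who excluded invariant rings. Nayak \cite{nayak} excluded period two. He also excluded all periods under additional assumptions, for instance when there is only one pole or when all poles are multiple. S.~Ghora and Nayak \cite{GN} obtained further restrictions on the period. These results support the conjecture that a map with an omitted value has no Herman rings at all, see \cite[Conjecture 1.1]{GN}. It is listed as open in the recent survey \cite{CGN}.

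The question has a quantitative side. M.~Shishikura \cite{shishikura} proved that a rational map of degree $d$ has at most $d-2$ cycles of Herman rings. For a transcendental map one may hope to replace the degree by the number of preimages of some value. Indeed, P.~Dom\'inguez and N.~Fagella \cite{DF} showed that a map with $n$ poles has at most $n$ \emph{invariant} Herman rings. Periodic rings are more flexible: by a result of Fagella and J.~Peter \cite{FP}, one pole allows a cycle of any period.

In this paper we prove the conjecture and solve the counting problem for cycles of arbitrary periods.

\begin{thmA}
The following hold in the class of transcendental meromorphic maps.
\begin{enumerate}[\rm (a)]
\item A map which omits a value has no Herman rings.
\item A map with exactly one pole, which is simple, has at most one cycle of Herman rings.
\item There is a map with exactly one zero, and there is a map with exactly two poles, each having infinitely many cycles of Herman rings. The zero and the two poles are simple.
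\end{enumerate}
\end{thmA}

The bound in (b) is attained by a map of the form $cz^2e^{-bz}/(z+1)$, see \cite{DF}, and conjugation by a translation replaces the value $0$ in (c) by any finite value. Hence, among the maps taking a value $a\in\clC$ at most $n$ times, counted with multiplicity, the largest number of cycles of Herman rings is
\[
0\ \text{ if } n=0,\qquad 1\ \text{ if } n=1 \text{ and } a=\infty,\qquad \infty\ \text{ otherwise.}
\]
We do not know whether (b) remains true for a single pole of higher order.

For (a) and (b) we follow the approach used for Newton maps by K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska \cite{bfjk}. One iterates a loop until it surrounds a pole, compares its position with those of its images, and reaches a contradiction by counting fixed points with winding numbers. For Newton maps the contradiction comes from the nature of the fixed points, about which we know nothing here. Instead, we make the count in a multiply connected domain, where it gives fewer fixed points than the Schwarz Lemma requires.

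The closest earlier work is that of Y.~Fu, W.~Su and F.~Yang \cite{FSY}, who recently proved that rational maps with at most three critical values have no Herman rings. Our Proposition~\ref{prop:insideout} extends their Lemma~2.3. It rests on the same chain of discs, with the fixed point count in place of their comparison of hyperbolic geodesics. The choice of an outermost curve in Theorem~\ref{thm:cover} also appears in their proof. They consider neither transcendental maps nor omitted values, but part (a) is a short step from this proposition. Part (b) needs further arguments, and part (c) is proved by a different method, based on approximation theory.

Section~\ref{sec:back} collects the tools, and the Main Theorem is proved in Section~\ref{sec:proof}. In Section~\ref{sec:appl} we extend the theorem of \cite{FSY} to transcendental maps and give a criterion for the connectivity of Julia sets. We also show that K\"onig's root-finding methods of order at least three can have Herman rings, which answers a question raised in \cite[Section 4.3]{CGN}.

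\section{Background and preliminary results}\label{sec:back}

\subsection{Invariant curves in Herman rings}

We use the notation of \cite{bfjk}. If $X\subset\C$ is compact, then $\ext(X)$ is the component of $\clC\setminus X$ which contains $\infty$, and $K(X)=\clC\setminus\ext(X)$. The bounded side of a Jordan curve $\gamma\subset\C$ is $\inter(\gamma)$, and such curves are oriented counterclockwise unless we say otherwise. The topological interior of a set $X$ is $X^\circ$. When we say that $f^m$ is meromorphic near a set, it is understood that $f^j$ is finite there for $j<m$. Rational maps are normalized so that $\infty$ is a critical point. Thus Herman rings always lie in $\C$.

A Herman ring of period $p$ is foliated by $f^p$-invariant analytic Jordan curves. We call the orbit of one of them a \emph{cycle of curves}. A \emph{curve system} $\CC$ is obtained from finitely many different cycles of Herman rings by choosing one cycle of curves in each. It has the following properties.
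\begin{enumerate}[\rm (H1)]
\item The curves of $\CC$ lie in different Fatou components and are permuted by $f$. Every iterate of $f$ is univalent near each of them.
\item For every $\gamma\in\CC$, the domain $\inter(\gamma)$ meets $\jul(f)$.
\item An iterate which maps $\gamma\in\CC$ to itself preserves its orientation.
\end{enumerate}
We say that $\gamma\in\CC$ is \emph{reversing} if $f:\gamma\to f(\gamma)$ reverses orientation. By (H3), each cycle contains an even number of reversing curves.

\begin{lem}[\bf Counting preimages]\label{lem:count}
Let $\gamma\subset\C$ be an analytic Jordan curve. Let $g$ be meromorphic near $K(\gamma)$, finite and injective on $\gamma$, with $k$ poles in $\inter(\gamma)$. Set $\sigma=g(\gamma)$. Then each point of $\ext(\sigma)$ has $k$ preimages in $\inter(\gamma)$. Each point of $\inter(\sigma)$ has $k+1$ preimages there if $g$ preserves the orientation of $\gamma$, and $k-1$ otherwise. Poles and preimages are counted with multiplicity. In particular:
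\begin{enumerate}[\rm (a)]
\item if $k=0$, then $g$ preserves the orientation and $g:\inter(\gamma)\to\inter(\sigma)$ is conformal;
\item if $k=1$ and $g$ reverses the orientation, then $g:\inter(\gamma)\to\ext(\sigma)$ is conformal;
\item in all other cases, $g(\inter(\gamma))\supset\clC\setminus\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Argument Principle, a point $w\in\C\setminus\sigma$ has $k+\wind(g\circ\gamma,w)$ preimages. In cases (a) and (b) the open set $g(\inter(\gamma))$ misses one side of $\sigma$, so it also misses $\sigma$.
\end{proof}

The next statement is the form that \cite[Lemma 4]{bfjk} takes for Herman rings.

\begin{lem}[\bf Reaching a pole]\label{lem:pole}
Let $\gamma$ belong to a curve system of $f$. Then $f^n(\gamma)$ surrounds a pole of $f$ for some $n\ge0$. For the least such $n$, the map $f^n$ is holomorphic near $K(\gamma)$ and sends $\inter(\gamma)$ conformally onto $\inter(f^n(\gamma))$.
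\end{lem}

\begin{proof}
Lemma~\ref{lem:count}(a) applies until a pole is surrounded. If it applied forever, the iterates would be uniformly bounded in $\inter(\gamma)$, contrary to (H2).
\end{proof}

\subsection{Relative positions of curves and fixed points}

We shall use the formula of \cite[Lemma 13]{bfjk}: if $\gamma,\sigma:[0,1]\to\C$ are disjoint closed curves, $P\in\gamma$ and $Q\in\sigma$, then
\begin{equation}\label{eq:wind}
\wind(\sigma(t)-\gamma(t),0)=\wind(\gamma,Q)+\wind(\sigma,P).
\end{equation}
In \cite[Proposition 11]{bfjk} it serves to count the fixed points in a simply connected domain. We apply it to a domain with holes. In this subsection a \emph{disc} is a closed Jordan domain in $\clC$ with analytic boundary.

\begin{lem}[\bf Holes cannot all grow]\label{lem:holes}
Let $n\geq2$. Let $\Delta_0,\dots,\Delta_{n-1}$ and $\Delta_0^*,\dots,\Delta_{n-1}^*$ be two families of pairwise disjoint discs, with $\Delta_k\subset(\Delta_k^*)^\circ$ for all $k$. Let $\Omega$ and $\Omega^*$ be the complements of their respective unions. Then there is no conformal map $h$ of $\Omega$ onto $\Omega^*$ which sends $\bd\Delta_k$ to $\bd\Delta_k^*$ for every $k$.
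\end{lem}

\begin{proof}
We may assume that $\infty\in\Delta_0^\circ$. Suppose that $h$ exists. By reflection, it is holomorphic near $\overline\Omega$. Let $\gamma_k$ be $\bd\Delta_k$, oriented as part of $\bd\Omega$, and let $\sigma_k=h\circ\gamma_k$. The curve $\gamma_0$ runs counterclockwise around $\sigma_0$, while for $k\geq1$ the curve $\sigma_k$ runs clockwise around $\gamma_k$. By the Argument Principle and \eqref{eq:wind}, the number of fixed points of $h$ in $\Omega$ is
\[
\sum_{k=0}^{n-1}\wind(\sigma_k(t)-\gamma_k(t),0)=1-(n-1)\le0.
\]
On the other hand, $h(\Omega)$ is relatively compact in $\Omega$. Hence $h$ contracts the hyperbolic metric of $\Omega$ uniformly and has a fixed point, a contradiction.
\end{proof}

For rational $f$ and $\gamma\in\CC$, the following is \cite[Lemma 2.3]{FSY}. The case $\gamma\notin\CC$ will be needed for maps with one pole.

\begin{prop}[\bf No disc is turned inside out]\label{prop:insideout}
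Let $\CC$ be a curve system of $f$, and let $\gamma\subset\C$ be an analytic Jordan curve which either belongs to $\CC$ or is disjoint from all its curves. Let $\sigma\in\CC$ lie in $\inter(\gamma)$. Then no iterate $g=f^m$ which is meromorphic near $K(\gamma)$ maps $\inter(\gamma)$ conformally onto $\ext(\sigma)$.
\end{prop}

\begin{proof}
Suppose that $g$ does so. Set $\Delta_0=\clC\setminus\inter(\gamma)$ and extend $g|_{K(\gamma)}$ to a homeomorphism $G$ of $\clC$ with $G(\Delta_0)=K(\sigma)$. Let $\Delta_k=G^k(\Delta_0)$ for $k\in\Z$. Note that $\Delta_1\cap\Delta_0=\emptyset$.

If $\Delta_1,\dots,\Delta_{k-1}$ are disjoint from $\Delta_0$, then $G=g$ on them, so $\Delta_1,\dots,\Delta_k$ are bounded by curves of $\CC$. They are also pairwise disjoint, since $\Delta_i\cap\Delta_j=G^i(\Delta_0\cap\Delta_{j-i})$. As $\CC$ is finite, there is a least $n\geq2$ such that $\Delta_n$ meets $\Delta_0$. The discs $\Delta_0,\dots,\Delta_{n-1}$ are pairwise disjoint, and $G=g$ maps
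\[
\Omega=\clC\setminus(\Delta_0\cup\dots\cup\Delta_{n-1})
\quad\text{conformally onto}\quad
G(\Omega)=\clC\setminus(\Delta_1\cup\dots\cup\Delta_n).
\]
The discs $\Delta_0$ and $\Delta_n$ intersect, both miss $\Delta_1$, and their boundaries are equal or disjoint. This leaves three cases.

If $\Delta_0\subset\Delta_n^\circ$, then $G(\Omega)\subset\Omega$. Hence $h=G^n$ is conformal on $\Omega$, which contradicts Lemma~\ref{lem:holes} with $\Delta_k^*=\Delta_{k+n}$.

If $\Delta_n\subset\Delta_0^\circ$, then $\Omega\subset G(\Omega)$, so $G^{-1}$ maps $\Omega$ conformally into itself. Now $h=G^{-n}$ contradicts Lemma~\ref{lem:holes} with $\Delta_k^*=\Delta_{k-n}$.

If $\Delta_n=\Delta_0$, then $\gamma=\bd\Delta_n\in\CC$ and $g(\Omega)=\Omega$. By Montel's Theorem, $\Omega\subset\fat(f)$. Since $\Omega$ is connected and $\gamma\cup\sigma\subset\bd\Omega$, the curves $\gamma$ and $\sigma$ lie in the same Fatou component, contrary to (H1).
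\end{proof}

\subsection{Persistence of rotation annuli}

For a compact set $X$, let $A(X)$ be the Banach space of functions continuous on $X$ and holomorphic in $X^\circ$, with the supremum norm. By Mergelyan's Theorem, the polynomials are dense in $A(X)$ when $X\subset\C$ is a finite union of disjoint closed Jordan domains.

Write $R_\theta(z)=z+\theta$ on $\C/\Z$ and $\Pi_\varepsilon=\{z\in\C/\Z:|\operatorname{Im}z|\le\varepsilon\}$. Let $\mathcal D_\varepsilon$ be the affine Banach space of maps $z\mapsto z+w(z)$ with $w\in A(\Pi_\varepsilon)$. We need two linearization theorems, which we state only for quadratic irrationals $\theta$.

\begin{thm}[\bf Circle diffeomorphisms {\cite{herman}}]\label{thm:herman}
An orientation preserving analytic circle diffeomorphism with rotation number $\theta$ is analytically conjugate to $R_\theta$.
\end{thm}

\begin{thm}[\bf Annulus maps {\cite{risler}, \cite[Theorems 1.5 and 1.6]{GY}}]\label{thm:risler}
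For every $\varepsilon>0$ there is a holomorphic function $\Lambda$ on a neighborhood of $R_\theta$ in $\mathcal D_\varepsilon$, with
\[
\Lambda(R_\theta)=0,\qquad D\Lambda(R_\theta)w=\int_0^1w(x)\,dx,
\]
such that every $F$ with $\Lambda(F)=0$ has an invariant annulus, essential in $\Pi_\varepsilon$, on which it is conformally conjugate to the rotation by $\theta$.
\end{thm}

In \cite{GY} the result is phrased as follows: the maps near $R_\theta$ which are conjugate to it form an analytic submanifold of codimension one. Our $\Lambda$ is a defining function of this submanifold. Conjugating $R_\theta$ by $z+te^{2\pi ikz}$ shows that $D\Lambda(R_\theta)$ vanishes on $e^{2\pi ikz}$ for $k\ne0$. Since trigonometric polynomials are dense in $A(\Pi_\varepsilon)$, the derivative is a nonzero multiple of the mean, and we normalize the factor to be $1$.

\begin{lem}[\bf Approximation with constraints]\label{lem:approx}
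Let $E_0$ be a dense linear subspace of a complex Banach space $E$. Let $\lambda$ be a holomorphic map from a neighborhood of $v\in E$ to $\C^n$, such that $\lambda(v)=0$ and $D\lambda(v)$ is onto. Then there are points $u\in E_0$, arbitrarily close to $v$, such that $\lambda(u)=0$ and $D\lambda(u)$ is onto.
\end{lem}

\begin{proof}
Choose an $n$-dimensional subspace $E_1\subset E_0$ on which $D\lambda(v)$ is bijective. By the Implicit Function Theorem, for $w$ near $v$ there is $e(w)\in E_1$ with $\lambda(w+e(w))=0$, and $e(w)\to0$ as $w\to v$. Take $u=w+e(w)$ with $w\in E_0$ close to $v$. Surjectivity of the derivative is an open condition.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We treat the three statements separately.
\begin{enumerate}[\rm (a)]
\item Maps with an omitted value (Theorem~\ref{thm:cover}).
\item Maps with one simple pole (Theorem~\ref{thm:onepole}).
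\item Maps with one zero or two poles (Theorem~\ref{thm:infinite}).
\end{enumerate}

\subsection{Maps with an omitted value}

We show that a map with a Herman ring takes every value, and that it already does so inside at most two rings of the cycle. This implies part (a). The fact that an omitted value forces $f$ to be injective inside each ring was observed in \cite{nayak}.

\begin{thm}[\bf Two rings cover the sphere]\label{thm:cover}
Let $\CC$ be a cycle of curves of a rational or transcendental meromorphic map $f$. Then there are $\gamma,\gamma'\in\CC$, possibly equal, such that
\[
f(\inter(\gamma))\cup f(\inter(\gamma'))=\clC.
\]
\end{thm}

\begin{proof}
Suppose first that Lemma~\ref{lem:count}(c) applies to $f$ and some $\gamma\in\CC$. Then it also applies to a nearby invariant curve $\tilde\gamma\subset\inter(\gamma)$ of the same ring. Since $f(\gamma)$ and $f(\tilde\gamma)$ are disjoint, we obtain $f(\inter(\gamma))=\clC$.

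Otherwise, for every $\gamma\in\CC$ the map $f$ sends $\inter(\gamma)$ conformally onto $\ext(f(\gamma))$ if $\gamma$ is reversing, and onto $\inter(f(\gamma))$ if it is not. By Lemma~\ref{lem:pole}, reversing curves exist. If two of them satisfy $K(f(\gamma))\cap K(f(\gamma'))=\emptyset$, then $\ext(f(\gamma))\cup\ext(f(\gamma'))=\clC$ and we are done.

In the remaining case the images of the reversing curves are nested. Let $\gamma$ be the outermost of these images, let $m\ge1$ be least such that $f^{m-1}(\gamma)$ is reversing, and set $\sigma=f^m(\gamma)$. Then $f^m$ maps $\inter(\gamma)$ conformally onto $\ext(\sigma)$ and reverses the orientation of $\gamma$. By (H3) we have $\sigma\ne\gamma$, so $\sigma\subset\inter(\gamma)$ by the choice of $\gamma$. This contradicts Proposition~\ref{prop:insideout}.
\end{proof}

\subsection{Maps with one simple pole}

\begin{thm}[\bf One pole, one cycle]\label{thm:onepole}
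Let $f$ be a transcendental meromorphic map with exactly one pole, which is simple. Then $f$ has at most one cycle of Herman rings.
\end{thm}

We first count the cycles without reversing curves. Invariant rings are of this kind by (H3), so the next proposition extends the bound of \cite{DF}.

\begin{prop}[\bf Cycles without reversing curves]\label{prop:nonrev}
If a curve system $\CC$ of $f$ consists of $N$ cycles and has no reversing curve, then $f$ has at least $N$ distinct poles in $\C$.
\end{prop}

\begin{proof}
For $\gamma\in\CC$, let $V(\gamma)$ be the domain obtained from $\inter(\gamma)$ by removing $K(\delta)$ for all $\delta\in\CC$ lying in $\inter(\gamma)$. These domains are pairwise disjoint. It is therefore enough to show that for each cycle $\gamma_i=f^i(\gamma_0)$, $i\in\Z/p\Z$, one of the domains $V_i=V(\gamma_i)$ contains a pole.

Suppose that none does. Fix $i$ and let $\delta_1,\dots,\delta_l$ be the inner boundary curves of $V_i$. Since no curve is reversing, the Argument Principle shows that a point $w$ off the curves of $\CC$ has
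\[
\mathbf 1_{\inter(\gamma_{i+1})}(w)-\sum_{j=1}^l\mathbf 1_{\inter(f(\delta_j))}(w)
\]
preimages in $V_i$. This number is at most $1$, so $f$ is injective on $V_i$. It is nonnegative and $f(\delta_j)\ne\gamma_{i+1}$, so each $f(\delta_j)$ lies in $\inter(\gamma_{i+1})$. Hence it equals $1$ on $V_{i+1}$, and $f$ has an inverse branch $V_{i+1}\to V_i$.

Let $\eta:V_0\to V_0$ be the composition of these $p$ branches. On a thin invariant annulus adjacent to $\gamma_0$ it is conjugate to an irrational rotation. Thus $\eta^{n_k}\to\Id$ on this annulus for some $n_k\to\infty$, and by Vitali's Theorem the convergence holds throughout $V_0$. By Hurwitz's Theorem, each point of $V_0$ lies in $\eta^{n_k}(V_0)$ for large $k$, so $\eta(V_0)=V_0$. It follows that $f^j(V_0)\subset V_j$ for all $j\ge0$, whence $V_0\subset\fat(f)$. By (H1), $V_0$ has no inner boundary curves. Then $V_0=\inter(\gamma_0)$, contrary to (H2).
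\end{proof}

\begin{prop}[\bf One simple pole allows no reversal]\label{prop:norev}
If $f$ is as in Theorem~\ref{thm:onepole}, then no cycle of curves of $f$ contains a reversing curve.
\end{prop}

\begin{proof}
Let $\CC$ be a cycle of curves and let $\mathcal P\subset\CC$ consist of those which surround the pole. By Lemmas~\ref{lem:count} and~\ref{lem:pole}, $\mathcal P$ is nonempty and contains all the reversing curves.

The images of the curves of $\mathcal P$ are nested. Indeed, let $\delta,\delta'\in\mathcal P$ be distinct. The closed annulus between them contains no pole. If $K(f(\delta))$ and $K(f(\delta'))$ were disjoint, then by the Argument Principle the image of this annulus would lie in their union. This is impossible, since the image is connected and meets both sets.

Let $\gamma$ be the outermost of these images. Take the least $n\geq0$ with $f^n(\gamma)\in\mathcal P$ and set $g=f^{n+1}$. By Lemma~\ref{lem:pole}, $g$ is meromorphic near $K(\gamma)$ and has exactly one pole $q$ in $K(\gamma)$, which is simple. Moreover, $g(\gamma)\subset K(\gamma)$. If $g(\gamma)=\gamma$, then $\mathcal P=\{f^n(\gamma)\}$. As the number of reversing curves is even, there are none in this case.

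It remains to exclude the possibility $g(\gamma)\subset\inter(\gamma)$. Assume that it occurs. Among the curves $\alpha\in\CC$ in $K(\gamma)$ such that
\[
q\in\inter(\alpha)\quad\text{and}\quad g(\alpha)\subset\inter(\alpha),
\]
choose the innermost one, and set $\sigma=g(\alpha)$. By Lemma~\ref{lem:count}(b) and Proposition~\ref{prop:insideout}, $g$ preserves the orientation of $\alpha$.

Let $\tilde\alpha\subset\inter(\alpha)$ be a nearby invariant curve of the same ring, so that $g(\tilde\alpha)\subset\inter(\sigma)$. By Lemma~\ref{lem:count}, $g$ has a univalent inverse branch $\eta:\ext(g(\tilde\alpha))\to\inter(\tilde\alpha)$. Then $\tau=\eta(\sigma)$ is an analytic Jordan curve in $\inter(\alpha)$ surrounding $q$, and $g$ maps $\inter(\tau)$ conformally onto $\ext(\sigma)$. Each point of $\ext(\sigma)$ has only one preimage in $\inter(\alpha)$, so
\begin{equation}\label{eq:inside}
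g\big(\inter(\alpha)\setminus\inter(\tau)\big)\subset K(\sigma).
\end{equation}
Since $\alpha$ is the only curve of $\CC$ mapped by $g$ to $\sigma$, the curve $\tau$ is disjoint from all the curves of $\CC$. There are three possible positions of $\sigma$ with respect to $\tau$.

\subsubsection*{Case $(i)$: $\sigma\subset\inter(\tau)$}
This contradicts Proposition~\ref{prop:insideout}, applied to $\tau$ and $\sigma$.

\subsubsection*{Case $(ii)$: $K(\sigma)\cap K(\tau)=\emptyset$}
By \eqref{eq:inside}, the open map $g$ sends $\inter(\sigma)$ into itself. By Montel's Theorem, this contradicts (H2).

\subsubsection*{Case $(iii)$: $\tau\subset\inter(\sigma)$}
Then $q\in\inter(\sigma)$, and $g(\sigma)\subset K(\sigma)$ by \eqref{eq:inside}. Since $g(\sigma)\neq g(\alpha)=\sigma$, we get $g(\sigma)\subset\inter(\sigma)$. This contradicts the choice of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onepole}]
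Two cycles of Herman rings would give a curve system with two cycles, which has no reversing curve by Proposition~\ref{prop:norev}. Proposition~\ref{prop:nonrev} would then give two poles.
\end{proof}

\subsection{Maps with one zero or two poles}

\begin{thm}[\bf Infinitely many cycles]\label{thm:infinite}
Let $a\in\{0,\infty\}$. There is a transcendental meromorphic map with infinitely many cycles of Herman rings which takes the value $a$ at exactly one point if $a=0$, and at exactly two points if $a=\infty$. These points are simple.
\end{thm}

The map is built by successive approximation, in the spirit of \cite{EL}. At each stage we have two curves which an iterate sends, with reversed orientation, to a region where the map is not yet defined. We close them up into a cycle. At the same time we let two neighboring curves escape, to be used at the next stage.

\begin{proof}
Let $q_0=4$, $q_1=8$, $c_0=0$ and $c_1=12$. Throughout the proof $s\in\{0,1\}$. Set
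\[
P_s=\{|z-q_s|\le1\},\qquad Z_s=\{1/2<|z-q_s|<1\},\qquad B_0=P_0\cup P_1,
\]
and define $f_0(z)=c_s+1/(z-q_s)$ on $P_s$. Let $L(w)=w$ if $a=\infty$ and $L(w)=1/w$ if $a=0$. Write $L\circ f_0=r+u_0$, where $r$ is the sum of the principal parts and $u_0\in A(B_0)$. If $a=\infty$, the rational function $r$ has two simple poles, at $4$ and $8$. If $a=0$, it has one simple pole, at $8-1/12$. For a holomorphic function $u$ we put
\[
f_u=L\circ(r+u).
\]
The $a$-points of $f_u$ are exactly the poles of $r$, so we look for a suitable entire function $u$.

Let $\theta_j$ be the fractional part of the square root of the $j$-th prime, and let $X\supset B_0$ be compact. By a \emph{$j$-test} we mean a holomorphic function $\lambda$ on an open subset of $A(X)$ with the following property. Whenever $\lambda(u)=0$, some iterate of $f_u$ is conformally conjugate to the rotation by $\theta_j$ on an essential annulus in $Z_0$, whose orbit under $f_u$ stays in $X$. By restriction of functions, a test on $X$ is also a test on any larger compact set.

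We construct closed round discs $B_n\supset B_{n-1}\cup\{|z|\le n\}$, polynomials $u_n$ and $n$-tests $\lambda_n$ for $n\geq1$, such that the maps $f_n=f_{u_n}$ satisfy the following conditions for all $n\ge0$.
\begin{itemize}
\item[(I$_n$)] The tests $\lambda_1,\dots,\lambda_n$ are defined near $u_n$ in $A(B_n)$. They vanish at $u_n$, and their derivatives at $u_n$ are linearly independent.
\item[(II$_n$)] There are $m\geq1$ and essential analytic Jordan curves $\alpha_s\subset Z_s$ such that $f_n^k(\alpha_s)\subset B_n^\circ$ for $0\le k<m$. The map $f_n^m$ is finite and univalent near $\alpha_s$ and reverses its orientation. The sets $B_n$, $K(f_n^m(\alpha_0))$ and $K(f_n^m(\alpha_1))$ are pairwise disjoint.
\end{itemize}
Condition (I$_0$) is empty, and (II$_0$) holds with $m=1$ and $\alpha_s=\{|z-q_s|=2/3\}$. Assume now that (I$_n$) and (II$_n$) hold.

\subsubsection*{Step 1: Closing up a cycle}
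Set $Q_s=K(f_n^m(\alpha_s))$. Choose thin annular neighborhoods $U_s\subset Z_s$ of $\alpha_s$ such that $f_n^k(U_s)\subset B_n^\circ$ for $k<m$ and $f_n^m$ is finite and univalent on $U_s$. We also require that $B_n$ and the two sets $Q_s\cup f_n^m(U_s)$ be pairwise disjoint. Since the orientation is reversed, $f_n^m$ maps $U_s\cap\ext(\alpha_s)$ into $Q_s^\circ$, and it maps $U_s\cap\inter(\alpha_s)$ outside $Q_s$. Take an essential analytic Jordan curve $\alpha_s'\subset U_s\cap\ext(\alpha_s)$ and set
\[
Q_s'=K(f_n^m(\alpha_s'))\subset Q_s^\circ.
\]

Let $\chi_s:\D\to\inter(\alpha_s)$ and $M_s:Q_s^\circ\to\D$ be conformal maps. They extend univalently across the analytic boundaries. Fix $\rho<1$ with $\chi_s(\{\rho<|z|<1\})\subset U_s$ for both $s$. After composing $M_s$ with an automorphism of $\D$, we may assume that $M_s(Q_s')\subset\{\rho<|z|<1\}$. Then $\psi_s=\chi_{1-s}\circ M_s$ satisfies
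\begin{equation}\label{eq:push}
\psi_s(\bd Q_s)=\alpha_{1-s},\qquad \psi_s(Q_s')\subset U_{1-s}\cap\inter(\alpha_{1-s}).
\end{equation}
The composition $F=\psi_1\circ f_n^m\circ\psi_0\circ f_n^m$ is an orientation preserving analytic diffeomorphism of $\alpha_0$. Replacing $M_1$ by $e^{2\pi it}M_1$, $t\in\R$, preserves \eqref{eq:push}. In the coordinate $\chi_0$, it post-composes $F$ with the rotation by $t$. We can therefore arrange that $F$ has rotation number $\theta_{n+1}$. By Theorem~\ref{thm:herman}, for small $\varepsilon$ there is a univalent map $\xi$ from a neighborhood of $\Pi_\varepsilon$ into $Z_0$ such that
\[
\xi(\R/\Z)=\alpha_0,\qquad \xi^{-1}\circ F\circ\xi=R_{\theta_{n+1}}.
\]

\subsubsection*{Step 2: Releasing two new curves}
By \eqref{eq:push}, $f_n^m\circ\psi_s$ is univalent near $Q_s'$ and maps it onto a closed Jordan domain
\[
Y_s\subset f_n^m(U_{1-s})\setminus Q_{1-s}.
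\]
Thus $B_n,Q_0,Q_1,Y_0,Y_1$ are pairwise disjoint. Enlarge the last four slightly to closed Jordan neighborhoods $\widetilde Q_s$, $\widetilde Y_s$, keeping the five sets disjoint, and let $X$ be their union. Let $B_{n+1}$ be a closed round disc containing $X$ and $\{|z|\le n+1\}$.

Define $\varphi$ on $X$ to be $f_n$ on $B_n$, $\psi_s$ on $\widetilde Q_s$, and a translation on each $\widetilde Y_s$. Choose the translations so that $\varphi(\widetilde Y_0)$, $\varphi(\widetilde Y_1)$ and $B_{n+1}$ are pairwise disjoint. On $X\setminus B_n$ the map $\varphi$ omits $0$ and $\infty$. Hence $\varphi=f_v$ for some $v\in A(X)$ with $v=u_n$ on $B_n$.

The orbit of $\alpha'_s$ under $\varphi$ is
\[
\alpha_s'\xrightarrow{\ f_n^m\ }\bd Q_s'\xrightarrow{\ f_n^m\circ\psi_s\ }\bd Y_s\xrightarrow{\ \varphi\ }\varphi(\bd Y_s).
\]
It stays in $X^\circ$ until the last step. The first arrow reverses orientation. The other two preserve it, since they extend to conformal maps between bounded Jordan domains. Therefore $\varphi$ satisfies (II$_{n+1}$) with the curves $\alpha_s'$ and the integer $2m+2$. So does $f_u$ for every polynomial $u$ close enough to $v$ in $A(X)$.

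\subsubsection*{Step 3: Approximation}
Decrease $\varepsilon$ so that the $\varphi$-orbit of $\xi(\Pi_\varepsilon)$ lies in $X^\circ$. With $\Lambda$ given by Theorem~\ref{thm:risler} for $\theta_{n+1}$, the formula
\[
\lambda_{n+1}(u)=\Lambda\big(\xi^{-1}\circ f_u^{2m+2}\circ\xi\big)
\]
defines an $(n+1)$-test near $v$ in $A(X)$, and $\lambda_{n+1}(v)=0$.

Replace $M_1$ once more by $e^{2\pi it}M_1$, now with $t$ small. This gives a smooth curve $v_t$ through $v$ in $A(X)$, which varies only on $\widetilde Q_1$. The derivative of $\xi^{-1}\circ f_{v_t}^{2m+2}\circ\xi$ with respect to $t$ at $0$ is real and nowhere zero on $\R/\Z$, so its mean is nonzero. Hence $\lambda_{n+1}$ has nonzero derivative along $v_t$. The tests $\lambda_1,\dots,\lambda_n$ are constant along $v_t$, since they depend only on the restriction to $B_n$. As the restriction $A(X)\to A(B_n)$ is onto, (I$_n$) shows that $\lambda_1,\dots,\lambda_{n+1}$ have independent derivatives at $v$.

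By Mergelyan's Theorem and Lemma~\ref{lem:approx}, there are polynomials $u_{n+1}$, arbitrarily close to $v$ in $A(X)$, which satisfy (I$_{n+1}$) and (II$_{n+1}$). In particular, $u_{n+1}$ can be taken arbitrarily close to $u_n$ on $B_n$.

\subsubsection*{Step 4: Passing to the limit}
By Rouch\'e's Theorem there is $\delta_0>0$ such that, whenever $\|u-u_0\|_{B_0}<2\delta_0$, the map $f_u$ is not injective and has a pole in $\{|z-4|<1/2\}$. Once $u_n$ is chosen, $n\ge1$, fix $0<\delta_n\le\delta_{n-1}/2$ such that $\lambda_1,\dots,\lambda_n$ are defined on the ball of radius $2\delta_n$ about $u_n$ in $A(B_n)$. In Step 3 we require $\|u_{n+1}-u_n\|_{B_n}<\delta_n$. Then $u_n$ converges locally uniformly to an entire function $u$, and $\|u-u_n\|_{B_n}<2\delta_n$ for all $n$. By continuity, $\lambda_j(u)=0$ for all $j$.

Let $f=f_u$. For each $j$, an iterate of $f$ is conjugate to the rotation by $\theta_j$ on an essential annulus in $Z_0$ with bounded orbit. This annulus lies in a rotation domain $H_j$, and $\theta_j$ is an integer multiple, modulo $1$, of the rotation number of $H_j$. For $i\ne j$ the numbers $1,\theta_i,\theta_j$ are rationally independent, so $H_i$ and $H_j$ belong to different cycles. A rational map of degree at least two has only finitely many cycles of rotation domains \cite{shishikura}, so $f$ is transcendental. Finally, $H_j$ contains a curve surrounding a pole, and poles lie in $\jul(f)$. Hence $H_j$ is a Herman ring.
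\end{proof}

\section{Further applications}\label{sec:appl}

\subsection{Other maps without Herman rings}

Part (a) of the next corollary contains the cases of quadratic maps \cite{shishikura} and of maps with two critical points \cite{milnor}. For rational maps, part (b) is the theorem of \cite{FSY}.

\begin{cor}[\bf Restricted branching]\label{cor:branching}
A meromorphic map $f$ has no Herman rings if
\begin{enumerate}[\rm (a)]
\item $f$ is rational of degree $d\geq2$ and has a critical point of local degree $d$, or
\item $f$ has at most three singular (that is, critical or asymptotic) values in $\clC$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a), place that critical point at $\infty$. Then $f(\infty)\notin f(\C)$ and Theorem~\ref{thm:cover} applies.

In case (b), let $S$ be a set of three points containing the singular values. If there is a Herman ring, we can choose a cycle of curves $\CC$ avoiding $S$. Let $\gamma\in\CC$, and let $E$ be the side of $f(\gamma)$ which contains at most one point of $S$. The component of $f^{-1}(E\setminus S)$ adjacent to $\gamma$ covers $E\setminus S$. Invariant curves near $f(\gamma)$ generate the fundamental group of $E\setminus S$ and lift to closed curves, so the covering has degree one. Its inverse extends to a conformal map of $E$ onto a side of $\gamma$. This side is $\inter(\gamma)$, because $f$ is not injective near $\infty$. Thus each set $f(\inter(\gamma))$ contains at most one point of $S$, contrary to Theorem~\ref{thm:cover}.
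\end{proof}

\subsection{Connectivity of Julia sets}

The reduction of the next statement to the absence of Herman rings is essentially due to Nayak and Zheng \cite{NZ}. We give the short argument.

\begin{cor}[\bf Connected Julia sets]\label{cor:connected}
Let $f$ be a transcendental meromorphic map which omits a value $a\in\C$. If $a$ lies in a component $X$ of $\jul(f)$ which is not a single point, then $\jul(f)$ is connected.
\end{cor}

\begin{proof}
Let $\sigma$ be a closed curve in $\fat(f)$ and $\Omega$ a bounded component of $\C\setminus\sigma$. The open set $f(\Omega)$ has its boundary in $f(\sigma)$, so it contains every connected set which meets it and avoids $f(\sigma)$. We apply this to $X$ and to $\ext(f(\sigma))$. Since $a\notin f(\Omega)$, we find that
\begin{enumerate}[\rm (i)]
\item $K(\sigma)\cap f^{-1}(X)=\emptyset$;
\item if $K(\sigma)$ contains a pole, then $X\subset K(f(\sigma))$.
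\end{enumerate}

If $\jul(f)$ is disconnected, some Fatou component $U$ contains a closed curve $\gamma$ such that $K(\gamma)$ meets $\jul(f)$. Then some $K(f^n(\gamma))$ contains a pole. Otherwise $f^n(K(\gamma))\subset K(f^n(\gamma))$ would avoid the infinite set $f^{-1}(X)$ for all $n$, contrary to Montel's Theorem. Using (ii) and repeating the argument, we get $X\subset K(f^n(\gamma))$ for infinitely many $n$.

Consider a limit function of these iterates in $U$. It is not a finite constant, since $X$ is not a point. It is not $\infty$, since then the sets $K(f^n(\gamma))$ would cover $\C$, contrary to (i). So it is nonconstant, and $U$ is eventually mapped into a cycle of rotation domains \cite{bergweiler}. As the curves $f^n(\gamma)$ surround $X$ infinitely often, these are Herman rings. This contradicts the Main Theorem.
\end{proof}

\subsection{Root-finding methods}

\emph{K\"onig's method} of order $\nu\geq2$, applied to a function $g$, is the map
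\[
T_g=\Id+(\nu-1)\frac{(1/g)^{(\nu-2)}}{(1/g)^{(\nu-1)}},
\]
see \cite{BH}. For $\nu=2$ it is Newton's method, which has no Herman rings when $g$ is a polynomial or an entire function \cite{bfjk}. For $\nu=3$ it is Halley's method. K\"onig's methods can have disconnected Julia sets \cite{honorato}, but according to \cite[Section 4.3]{CGN} no root-finding method was known to have a Herman ring.

\begin{thm}[\bf Herman rings for K\"onig's methods]\label{thm:konig}
For every $\nu\geq3$ there is a polynomial $g$ such that $T_g$ has a Herman ring.
\end{thm}

\begin{proof}
Let $q_0=0$, $q_1=2\nu+2$ and $c_s=q_s+\nu+1$. Fix $\rho$ with $\sqrt\nu<\rho<(\nu+1)/2$. Let $P_s$ and $Q_s$ be the closed discs of radius $\rho$ about $q_s$ and $c_s$, and let $X$ be the union of these four disjoint discs. For a quadratic irrational $\theta$ and small real $t$, define
\[
\varphi_t(z)=
\begin{cases}
c_s-\nu/(z-q_s) & \text{on } P_s,\\
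q_1+(z-c_0) & \text{on } Q_0,\\
q_0+e^{2\pi i(\theta+t)}(z-c_1) & \text{on } Q_1.
\end{cases}
\]
Near the circle $|z|=\sqrt\nu$ we have $\varphi_t^4(z)=e^{2\pi i(\theta+t)}z$. The points $q_s+1$ are fixed, with multiplier $\nu$.

The equation $h_t'/h_t=(\nu-1)/(\varphi_t-\Id)$ has a solution $h_t$ which is holomorphic near $X$ and smooth in $t$. On $Q_s$ we take the exponential of a primitive, since $\varphi_t$ has no fixed point there. On $P_s$ we take
\[
h_t(z)=(z-q_s-1)(z-q_s-\nu)^{-\nu}.
\]
Integrate $h_t$ exactly $\nu-2\ge1$ times from the centers of the discs, and add a large constant so that the result has no zeros in $X$. Its reciprocal $g_t\in A(X)$ satisfies $T_{g_t}=\varphi_t$.

Let $\xi(z)=\sqrt\nu\,e^{2\pi iz}$ and let $\varepsilon$ be small. The function $\lambda(g)=\Lambda(\xi^{-1}\circ T_g^4\circ\xi)$ is holomorphic near $g_0$ in $A(X)$, and $\lambda(g_t)=\Lambda(R_{\theta+t})$. Hence $\lambda(g_0)=0$ and $D\lambda(g_0)\ne0$. By Lemma~\ref{lem:approx}, there is a polynomial $g$ close to $g_0$ with $\lambda(g)=0$. The rational map $T_g$ has repelling fixed points near $q_0+1$ and $q_1+1$, so its degree is at least two. By Theorem~\ref{thm:risler}, it has a rotation domain containing an annulus which separates these two points of the Julia set. This domain is a Herman ring.
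\end{proof}

\end{document}
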